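\documentclass[10pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Permutation module]{A short proof of the decomposition of the permutation module for infinite Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bB$ be a Borel subgroup of a connected reductive group $\bG$ over an algebraically closed field $\Bbbk$. We give a short, self-contained proof of Dong's theorem on the composition factors of $\F[\bG/\bB]$, where $\F$ is an arbitrary field. A single argument covers all characteristics of $\Bbbk$ and $\F$.
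\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\Bbbk$, a connected reductive group $\bG$ over $\Bbbk$ and a Borel subgroup $\bB$. Algebraic groups are identified with their groups of $\Bbbk$-points. Given a second field $\F$, the finite $\F$-linear combinations of points of $\bG/\bB$ form the permutation module $\F[\bG/\bB]$ of the abstract group $\bG$. To each subset $J$ of the set $I$ indexing the simple reflections, Xi \cite{Xi} attached a subquotient $E_J$ of this module. The definition is recalled in Section 2. The module $E_\emptyset$ is trivial and $E_I$ is the Steinberg module.

For $\Bbbk=\bar{\mathbb{F}}_q$, the irreducibility of $E_I$ is due to Xi \cite{Xi} and Yang \cite{Yang}, and that of all the $E_J$ to Chen and Dong \cite{CD1,CD2}. Putman and Snowden \cite{PS} treated the Steinberg module over every infinite field. Building on their work, Dong obtained the following theorem \cite[Theorem 1.1]{D}, of which we give a new proof.

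\begin{theorem}\label{main}
For every field $\F$, the $\F\bG$-modules $E_J$ $(J\subseteq I)$ are irreducible, and no two of them are isomorphic. The module $\F[\bG/\bB]$ has a composition series of length $2^{|I|}$ in which each $E_J$ occurs exactly once.
\end{theorem}

The proof in \cite{D} constructs a basis of $E_J$ with the help of Kazhdan--Lusztig elements, establishes a non-vanishing property of an augmentation, and then splits into three cases according to the characteristics. Two of the cases depend on the hardest results of \cite{PS}, which rest on P.~Hall's theory of representations of nilpotent groups and on the Chevalley--Warning theorem. The third needs a separate study of self-enclosed finite $p$-subgroups.

The proof below uses none of this, and quotes only textbook facts on reductive groups and Weyl groups. We embed $E_J$ in $\F[\bG/\bP]$ for a parabolic subgroup $\bP$. An elementary lemma on fixed vectors of nilpotent groups (Lemma \ref{fixed}) implies that every submodule of $\F[\bG/\bP]$ is stable under the retraction which collapses each Bruhat cell to its torus-fixed point. It follows that a nonzero submodule contains nonzero vectors supported on these finitely many points. We show that such a vector of least total length is an alternating sum over a parabolic subgroup of the Weyl group, and that the submodule it generates contains $E_J$.

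Several ideas are borrowed. The realization of $E_J$ in $\F[\bG/\bP]$ is due to Chen and Dong \cite{CD1,CD3}. So is the plan of first finding a torus-fixed vector and then simplifying it by rank one operators \cite[Claims 1 and 2]{CD1}. The use of a contracting one-parameter subgroup comes from \cite{PS} and was applied to $E_J$ in \cite{D}. Propositions \ref{limit} and \ref{retract} are variants of \cite[Theorem B]{PS}, and what is new is their proof. The term-by-term elimination in Lemma \ref{fixed} was suggested by the PET induction of ergodic theory, introduced by Bergelson \cite{Be} and adapted to nilpotent groups by Leibman \cite{L}. Retractions and foldings are classical in the theory of buildings. The foldings are $0$-Hecke operators, and the algebra that such operators generate together with the Weyl group was studied by Hivert and Thi\'ery \cite{HT}.

Section 2 sets up the notation, embeds the modules $E_J$ and shows that they are distinct. Section 3 concerns nilpotent groups and polynomial maps. The retraction and the foldings are treated in Section 4, and Section 5 completes the proof.

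\section{Preliminaries}

Write $\bB=\bT\bU$, where $\bT$ is a maximal torus and $\bU$ is the unipotent radical. Let $\alpha_i$ $(i\in I)$ be the simple roots and $s_i$ the simple reflections in the Weyl group $W$. For a root $\alpha$, let $\varepsilon_\alpha:\Bbbk\to\bU_\alpha$ parametrize the root subgroup, so that $h\varepsilon_\alpha(c)h^{-1}=\varepsilon_\alpha(\alpha(h)c)$ for $h\in\bT$. An element $w\in W$ has a representative $\dot w\in N_{\bG}(\bT)$, a length $\ell(w)$ and a descent set
$$\mathscr{R}(w)=\{i\in I\mid \ell(ws_i)<\ell(w)\}.$$
We omit the dot when $\dot w$ acts on something fixed by $\bT$. For $K\subseteq I$, put $W_K=\langle s_i\mid i\in K\rangle$ and $\bP_K=\bB W_K\bB$. Then $\bP_\emptyset=\bB$ and $W_J\cap W_K=W_{J\cap K}$. We need the following standard facts (see \cite[Chapters 1 and 2]{Car}).

\smallskip
\noindent (a) Each $\bU$-orbit in $\bG/\bP_K$ contains exactly one point of the form $w\bP_K$ with $w\in W$. Moreover, $w\bP_K=w'\bP_K$ if and only if $wW_K=w'W_K$.

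\noindent (b) If $\ell(wy)=\ell(w)+\ell(y)$, then $\bB\dot w\bB\dot y\bB=\bB\dot w\dot y\bB$.

\noindent (c) Let $y\in W_K$. Then $\ell(wy)=\ell(w)+\ell(y)$ if $\mathscr{R}(w)\cap K=\emptyset$, and $\ell(wy)=\ell(w)-\ell(y)$ if $K\subseteq\mathscr{R}(w)$.

\noindent (d) We have $\ell(s_iw)>\ell(w)$ if and only if $w^{-1}(\alpha_i)>0$.

\noindent (e) We have $\dot w\bU_\alpha\dot w^{-1}=\bU_{w(\alpha)}$ and $\bU_{-\alpha_i}\setminus\{1\}\subseteq\bB\dot s_i\bB$. If $\alpha<0$, then $\bU_\alpha\cap\bB=\{1\}$.
\smallskip

For $J\subseteq I$, put
$$\eta_J=\sum_{w\in W_J}(-1)^{\ell(w)}w\bB\in\F[\bG/\bB],\qquad \M_J=\F\bG\,\eta_J,\qquad \M_J'=\sum_{K\supsetneq J}\M_K.$$
Grouping the terms of $\eta_K$ by left cosets of $W_J$ gives
\begin{equation}\label{nested}
\eta_K\in\F\bG\,\eta_J\quad\text{whenever } J\subseteq K.
\end{equation}
Thus $\M_J'\subseteq\M_J$, and Xi's module is defined as $E_J=\M_J/\M_J'$.

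Let $\pi_K:\F[\bG/\bB]\to\F[\bG/\bP_K]$ be the natural $\F\bG$-homomorphism. Then
\begin{equation}\label{kill}
\pi_K(\eta_J)=0\quad\text{if and only if}\quad J\cap K\neq\emptyset .
\end{equation}
Indeed, if $i\in J\cap K$, the terms indexed by $w$ and $ws_i$ cancel. If $J\cap K=\emptyset$, the points $w\bP_K$ with $w\in W_J$ are distinct.

The \emph{length} $\ell(x)$ of a point $x\in\bG/\bP_K$ is the least $\ell(w)$ such that $x$ lies in the $\bU$-orbit of $w\bP_K$. In particular, $\ell(uw\bB)=\ell(w)$ for $u\in\bU$. For a vector $\xi$ in a permutation module, $\supp\xi$ denotes the finite set of points having a nonzero coefficient in $\xi$.

\begin{lemma}\label{fibre}
Let $x=uw\bB$, where $u\in\bU$ and $\mathscr{R}(w)\cap K=\emptyset$. Every other point of $\bG/\bB$ with image $\pi_K(x)$ is longer than $x$. Consequently, if $x$ is a point of maximal length in $\supp\xi$, then $\pi_K(x)\in\supp\pi_K(\xi)$.
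\end{lemma}

\begin{proof}
The other points of the fibre have the form $u\dot wby\bB$ with $b\in\bB$ and $1\ne y\in W_K$. By (b) and (c), such a point has length $\ell(w)+\ell(y)$. So if $x$ has maximal length in $\supp\xi$, it is the only point of its fibre in $\supp\xi$.
\end{proof}

\begin{Prop}\label{embed}
Let $J\subseteq I$, $\bP=\bP_{I\setminus J}$ and $\pi=\pi_{I\setminus J}$. Then $\pi$ induces an isomorphism from $E_J$ onto the submodule of $\F[\bG/\bP]$ generated by the nonzero vector $\pi(\eta_J)$. The support of each nonzero vector of this submodule contains a point $uw\bP$ with $u\in\bU$ and $\mathscr{R}(w)=J$.
\end{Prop}

\begin{proof}
By \eqref{kill}, we have $\pi(\M_J')=0$ and $\pi(\eta_J)\ne0$. It therefore suffices to show that $\supp\pi(\xi)$ contains a point of the stated form whenever $\xi\in\M_J\setminus\M_J'$.

We may choose $\xi$ within its class modulo $\M'_J$ so as to minimize first the greatest length occurring in $\supp\xi$, and then the number of points of that length. Let $x=uw\bB$ be one of these longest points, let $c$ be its coefficient, and put $K=\mathscr{R}(w)$. For $j\in J$ we have $\pi_{\{j\}}(\xi)=0$ by \eqref{kill}, so $j\in K$ by Lemma \ref{fibre}. Hence $J\subseteq K$.

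By (c), the vector $u\dot w\eta_K$ equals $x$ plus a combination of shorter points. If $K\neq J$, this vector lies in $\M_J'$, and $\xi-cu\dot w\eta_K$ contradicts the choice of $\xi$. Thus $\mathscr{R}(w)=J$, and Lemma \ref{fibre} gives $uw\bP\in\supp\pi(\xi)$.
\end{proof}

The next statement is \cite[Proposition 2.7]{Xi}. We include a proof.

\begin{Prop}\label{distinct}
If $E_J\cong E_K$, then $J=K$.
\end{Prop}

\begin{proof}
Let $\bV$ be the unipotent radical of $\bP_J$. It is normal in $\bP_J$, lies in $\bU$, and contains $\bU_{\alpha_i}$ for $i\notin J$. It fixes $y\bB$ for every $y\in W_J$, so it fixes $\eta_J$. Hence $E_J$, and therefore $E_K$, has a nonzero $\bV$-fixed vector. By Proposition \ref{embed} applied to $K$, there is a point $uw\bP_{I\setminus K}$ with $u\in\bU$ and $\mathscr{R}(w)=K$ whose $\bV$-orbit is finite.

Suppose that $w\notin W_J$. Write $w=yz$, where $y\in W_J$ and $z\neq1$ is shortest in $W_Jw$. Choose $i$ with $\ell(s_iz)<\ell(z)$. Then $i\notin J$, so the root $\alpha=y(\alpha_i)$ satisfies $\bU_\alpha\subseteq\bV$, while $w^{-1}(\alpha)=z^{-1}(\alpha_i)<0$. By (e), the points $uvw\bB$ with $v\in\bU_\alpha$ are distinct. They all have length $\ell(w)$, so their images in $\bG/\bP_{I\setminus K}$ are distinct by Lemma \ref{fibre}. Since $uvu^{-1}\in\bV$, these infinitely many images lie in the finite orbit above, which is absurd.

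Thus $w\in W_J$, and $K=\mathscr{R}(w)\subseteq J$. By symmetry, $J=K$.
\end{proof}

\section{Nilpotent groups and polynomial maps}

We write $V^A$ for the space of vectors of a module $V$ that are fixed by a group $A$.

\begin{lemma}\label{fixed}
Let $A$ be a subgroup of a nilpotent group $H$, and let $V$ be an $\F H$-module generated by $V^A$. If $X$ is a submodule of $V$ with $X^A=0$, then $X=0$.
\end{lemma}

\begin{proof}
Multiplying $A$ by the terms of the upper central series of $H$ gives a chain $A=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_m=H$. Let $V_j$ be the $\F H_j$-submodule generated by $V^A$. We prove the following assertion by induction on $j$.
\begin{quote}
$(*_j)$ For any $v\in V_j$ and any nonzero $x\in X$, there exists $a\in\F H_j$ such that $av=0$ and $ax\ne0$.
\end{quote}
For $j=0$, take $a=h-1$, where $h\in A$ does not fix $x$.

Assume $(*_j)$, and let $h\in H_{j+1}$. As $h$ normalizes $H_j$, the space $hV_j$ is an $\F H_j$-module. Furthermore, $(*_j)$ remains true for $v\in hV_j$: apply it to $h^{-1}v$ and $h^{-1}x$, and replace the resulting $a$ by $hah^{-1}$.

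Now let $v\in V_{j+1}$ and $0\neq x\in X$. Write $v=v_1+\dots+v_r$ with $v_i\in h_iV_j$ and $h_i\in H_{j+1}$. By the previous paragraph, we can choose $a_1,\dots,a_r\in\F H_j$ successively so that $a_i$ kills the vector $a_{i-1}\cdots a_1v_i\in h_iV_j$ but does not kill the nonzero vector $a_{i-1}\cdots a_1x\in X$. Then $a=a_r\cdots a_1$ kills every $v_i$ and does not kill $x$. This proves $(*_{j+1})$.

Since $V_m=V$, a nonzero $x\in X$ would contradict $(*_m)$ with $v=x$.
\end{proof}

\begin{Prop}\label{limit}
Let $M$ be an $\F\bU$-module, let $m_1,\dots,m_r\in M$, and let $\gamma_1,\dots,\gamma_r:\Bbbk\to\bU$ be morphisms of varieties. If the function
$$f:\Bbbk\to M,\qquad f(t)=\gamma_1(t)m_1+\dots+\gamma_r(t)m_r,$$
vanishes at every $t\neq0$, then $f(0)=0$.
\end{Prop}

\begin{proof}
Let $\Gamma$ be the group of all morphisms $\Bbbk\to\bU$ under pointwise multiplication, and let $A=\{\tau_c\mid c\in\Bbbk\}$ be the group of translations of $\Bbbk$. Form the semidirect product $\Gamma\rtimes A$, in which $(\tau_c\gamma\tau_c^{-1})(t)=\gamma(t+c)$. It acts $\F$-linearly on the space of all functions $\varphi:\Bbbk\to M$ by
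\begin{equation}\label{action}
(\gamma\varphi)(t)=\gamma(t)\varphi(t),\qquad(\tau_c\varphi)(t)=\varphi(t+c).
\end{equation}
Let $H$ be the subgroup generated by $A$ and $\gamma_1,\dots,\gamma_r$.

We first check that $H$ is nilpotent. Realize $\bU$ as a closed group of upper unitriangular $n\times n$ matrices. The entries of the $\gamma_i$ are then polynomials in $t$; let $d\geq1$ bound their degrees. The formulas \eqref{action} also define an action of $H$ on $\Bbbk[t]^n$. Let $e_1,\dots,e_n$ be the standard basis of $\Bbbk^n$, and consider the finitely many vectors
$$t^be_j\qquad(1\le j\le n,\quad 0\le b\le d(n+1-j)),$$
ordered first by $j$ and then by $b$. Each $\tau_c$ and each $\gamma_i$ sends any one of them to itself plus a $\Bbbk$-linear combination of earlier ones. So $H$ acts on their span by unitriangular matrices. This action is faithful: if $\gamma\tau_c$ fixes every $e_j$, then $\gamma=1$, and if it also fixes $te_1$, then $c=0$. Hence $H$ is nilpotent.

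Let $V$ be the $\F H$-module generated by the constant functions $\Bbbk\to M$. It is generated by $V^A$ and contains $f$. By \eqref{action}, the functions in $V$ that vanish outside a finite set form a submodule $X$, and $f\in X$. A function fixed by $A$ is constant and $\Bbbk$ is infinite, so $X^A=0$. Lemma \ref{fixed} now gives $f=0$.
\end{proof}

\section{Stability under the retraction}

Throughout this section, $\bP$ is one of the groups $\bP_K$, and $\Sigma=\{w\bP\mid w\in W\}$. The finite set $\Sigma$ is fixed pointwise by $\bT$ and permuted by $W$. By (a), there is a well-defined linear map
$$\rho:\F[\bG/\bP]\to\F[\Sigma],\qquad\rho(uw\bP)=w\bP\quad(u\in\bU,\ w\in W),$$
which we call the \emph{retraction}.

\begin{Prop}\label{retract}
Every $\F\bG$-submodule $N$ of $\F[\bG/\bP]$ satisfies $\rho(N)\subseteq N$.
\end{Prop}

\begin{proof}
Let $\lambda:\Bbbk^\times\to\bT$ be the sum of the positive coroots, so that $\langle\alpha,\lambda\rangle>0$ for all $\alpha>0$. Fix an order on the positive roots. For $u=\prod_{\alpha>0}\varepsilon_\alpha(c_\alpha)\in\bU$, define a morphism $\gamma_u:\Bbbk\to\bU$ by
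$$\gamma_u(t)=\prod_{\alpha>0}\varepsilon_\alpha\bigl(t^{\langle\alpha,\lambda\rangle}c_\alpha\bigr).$$
Then $\gamma_u(0)=1$, and $\gamma_u(t)=\lambda(t)u\lambda(t)^{-1}$ for $t\ne0$.

Let $\xi=\sum_i a_iu_ix_i\in N$, where $a_i\in\F$, $u_i\in\bU$ and $x_i\in\Sigma$. The vector $\sum_i a_i\gamma_{u_i}(t)x_i$ equals $\lambda(t)\xi\in N$ for $t\neq0$, and equals $\rho(\xi)$ for $t=0$. Applying Proposition \ref{limit} to $M=\F[\bG/\bP]/N$ and $m_i=a_ix_i+N$, we obtain $\rho(\xi)\in N$.
\end{proof}

For each $i\in I$, fix an element $v_i\in\bU_{-\alpha_i}\setminus\{1\}$ and define the \emph{folding}
$$\psi_i:\F[\Sigma]\to\F[\Sigma],\qquad\psi_i(\xi)=s_i\rho(v_i\xi).$$
By Proposition \ref{retract}, it preserves $N\cap\F[\Sigma]$ for every $\F\bG$-submodule $N$.

\begin{lemma}\label{fold}
If $x\in\Sigma$ and $\ell(x)\le\ell(s_ix)$, then $\psi_i(x)=\psi_i(s_ix)=x$.
\end{lemma}

\begin{proof}
Write $x=w\bP$ with $\ell(w)=\ell(x)$. Then $\ell(s_iw)\geq\ell(s_ix)\geq\ell(w)$, so $\ell(s_iw)=\ell(w)+1$. By (e) and (b), we have $v_i\dot w\in\bB\dot s_i\dot w\bB$, whence $\rho(v_ix)=s_ix$. By (e) and (d),
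$$(\dot s_i\dot w)^{-1}v_i(\dot s_i\dot w)\in\bU_{w^{-1}(\alpha_i)}\subseteq\bB.$$
So $v_i$ fixes $s_ix$, and $\rho(v_is_ix)=s_ix$ as well. Now apply $s_i$.
\end{proof}

Thus $\psi_i$ collapses each orbit $\{x,s_ix\}$ in $\Sigma$ onto its shortest point.

\section{Proof of the main theorem}

\begin{Prop}\label{socle}
Let $J\subseteq I$, $\bP=\bP_{I\setminus J}$ and $\pi=\pi_{I\setminus J}$. Every nonzero $\F\bG$-submodule $N$ of $\F[\bG/\bP]$ contains $\pi(\eta_J)$.
\end{Prop}

\begin{proof}
Denote by $o\in\Sigma$ the coset $\bP$. Since $\bG$ is transitive on $\bG/\bP$, some vector of $N$ has a nonzero coefficient at $o$. The point $o$ is a $\bU$-orbit by itself, so $\rho$ does not change this coefficient. Hence $N\cap\F[\Sigma]\neq0$ by Proposition \ref{retract}.

Choose a nonzero $\xi\in N\cap\F[\Sigma]$ whose \emph{total length} $\sum_{x\in\supp\xi}\ell(x)$ is as small as possible, and put
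$$K=\{i\in I\mid\ell(s_ix)<\ell(x)\text{ for some }x\in\supp\xi\}.$$
Let $i\in K$. By Lemma \ref{fold}, the folding $\psi_i$ lengthens no point and shortens some point of $\supp\xi$. So the vector $\psi_i(\xi)\in N\cap\F[\Sigma]$ has smaller total length than $\xi$, and must be zero. By the same lemma, this means that the coefficients of $\xi$ sum to zero on each orbit of $\langle s_i\rangle$ in $\Sigma$. In other words,
\begin{equation}\label{alt}
s_i\xi=-\xi\quad\text{and}\quad s_i\text{ fixes no point of }\supp\xi\qquad(i\in K).
\end{equation}
In particular, $\supp\xi$ is stable under $W_K$.

Any point $x\neq o$ of $\supp\xi$ is shortened by some $s_i$. Then $i\in K$ by definition, so $s_ix\in\supp\xi$. Induction on the length shows that $x\in W_Ko$, and therefore $\supp\xi=W_Ko$. As $s_i$ fixes $o$ for $i\notin J$, the second part of \eqref{alt} forces $K\subseteq J$. The points $wo$ with $w\in W_K$ are therefore distinct, and the first part of \eqref{alt} gives
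$$\xi=c\sum_{w\in W_K}(-1)^{\ell(w)}wo=c\,\pi(\eta_K)$$
for some $c\in\F^\times$. Since $K\subseteq J$, we conclude from \eqref{nested} that $\pi(\eta_J)\in\F\bG\,\xi\subseteq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{embed}, the module $E_J$ is isomorphic to the nonzero module generated by $\pi_{I\setminus J}(\eta_J)$. By Proposition \ref{socle}, each nonzero submodule of the latter contains this generator. So $E_J$ is irreducible. Proposition \ref{distinct} shows that different subsets give non-isomorphic modules.

List the subsets of $I$ as $J_1,\dots,J_{2^{|I|}}$ in order of non-increasing cardinality, and put $N_r=\M_{J_1}+\dots+\M_{J_r}$. Since $\M_\emptyset=\F[\bG/\bB]$, we obtain a chain
$$0=N_0\subseteq N_1\subseteq\dots\subseteq N_{2^{|I|}}=\F[\bG/\bB].$$
Let $J=J_r$. Then $\M_J'\subseteq N_{r-1}$, so $N_r/N_{r-1}$ is a quotient of $E_J$. None of $J_1,\dots,J_{r-1}$ is contained in $J$. By \eqref{kill}, the map $\pi_{I\setminus J}$ therefore kills $N_{r-1}$, but it does not kill $\eta_J\in N_r$. Hence $N_r/N_{r-1}$ is nonzero, and so is isomorphic to $E_J$. The chain is the required composition series.
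\end{proof}

\end{document}
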